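# Dewetting pathways of liquid multilayer films: which stacks rupture, where and when

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N\ge2$ ultra-thin liquid layers on a solid, in long-wave theory with non-retarded van der Waals forces. Call a layer *extremal* if its refractive index lies above, or below, those of both neighbours. We prove that these layers control the nonlinear evolution. Without one, the flat film is the only steady state and is stable. With one, every steady state in a cell beyond an explicit size is unstable, whatever its shape, and generic initial states rupture. In one lateral dimension rupture always involves an extremal layer, and each extremal layer can be selected by the thickness ratios. Generic rupture takes finite time for all stacks with one extremal layer and for an explicit class of bilayers with two. In the remaining stacks only the collapse of two extremal layers at the same place could take infinitely long.

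---

Liquid coatings thinner than about 100 nm can break up spontaneously under van der Waals forces [1]. For a single layer the long-wave theory [2] of this process is well developed. In one lateral dimension, its non-flat periodic steady states are unstable [3], rupture is locally self-similar [4], and an energy criterion guarantees rupture in finite time [5].

Less is established for stacked layers. Pototsky, Bestehorn, Merkt and Thiele [6] wrote the two-layer problem as a gradient dynamics and showed that the thickness ratio cannot stabilise a flat bilayer. In their one-dimensional simulations, this ratio decided whether the upper or the lower layer ruptured. Later studies treated mode selection, short-range forces and self-similar rupture by asymptotics and simulation [7–10], and the equations were extended to many layers [11]. Existence theorems are available when the attraction is absent or is cut off by a Born repulsion [12]. We know of no proof of van der Waals rupture for a stack.

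The difficulty is that attractive and repulsive pairs of interfaces compete. A linear instability might therefore saturate in a stable corrugated film. Linear theory cannot tell *whether* a stack ruptures, *which* layer fails, or *when*.

In this Communication we address these questions for any number of layers and for deflections of any amplitude. We state the results first and then prove them.

*Coupled equations for $N$ layers:* The substrate, the liquids and the gas have refractive indices $n_0,\dots,n_{N+1}$, with $n_i\ne n_{i+1}$. Interface $i$ separates media $i$ and $i+1$ and lies at height $h_i$, with $h_0=0$. Layer $i$ has thickness $u_i=h_i-h_{i-1}$ and viscosity $\mu_i>0$, and its upper interface has tension $\sigma_i>0$. We write $h_{ij}=h_j-h_i$.

The film is periodic with period $L$ in one or two directions. Cell averages are denoted by $\langle\cdot\rangle$ or a bar, and $\|\cdot\|$ is the corresponding $L^2$ norm. The energy per area is $F=K+\langle W\rangle$, with

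$$K=\frac12\sum_i\sigma_i\langle|\nabla h_i|^2\rangle=\frac12\langle\nabla u\cdot S\nabla u\rangle,\qquad W=\sum_{0\le i<j\le N}\frac{c_{ij}}{h_{ij}^2},\tag{1}$$

where $S_{kl}=\sum_{j\ge\max(k,l)}\sigma_j$. As in Ref. [6], the Hamaker constant $-12\pi c_{ij}$ is a positive multiple of $(n_i^2-n_{i+1}^2)(n_{j+1}^2-n_j^2)$. Hence

$$\operatorname{sgn}c_{ij}=s_is_j,\qquad s_i=\operatorname{sgn}(n_i-n_{i+1}).\tag{2}$$

Layer $k$ is extremal if $s_{k-1}\ne s_k$, and $\mathcal E$ denotes the set of such layers. A pair of interfaces attracts ($c_{ij}<0$) exactly when it encloses an odd number of extremal layers. Sums over attractive pairs are written $\sum_-$.

The layer pressures are $p=-S\Delta u+W'(u)$, where primes denote derivatives with respect to $u$. We impose no slip at the substrate, continuity of velocity and shear stress, and a stress-free top. The shear stress at height $z$ is then $-\int_z^{h_N}\nabla p\,dz'$. One integration by parts in $z$ gives the layer fluxes $-M\nabla p$, where the symmetric matrix $M(u)$ is defined by

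$$g\cdot Mg=\sum_i\frac{u_i}{3\mu_i}\left(\tau_{i-1}^2+\tau_{i-1}\tau_i+\tau_i^2\right)\ge\sum_i\frac{u_i^3g_i^2}{12\mu_i},\qquad\tau_i=\sum_{j>i}u_jg_j .\tag{3}$$

The inequality follows from $a^2+ab+b^2\ge(a-b)^2/4$. Thus

$$\partial_tu=\nabla\cdot(M\nabla p),\qquad\dot F=-D,\qquad D=\langle\nabla p\cdot M\nabla p\rangle .\tag{4}$$

For $N=2$ these are the equations of Ref. [6], with $-12\pi(c_{01},c_{12},c_{02})=(A_{21s},A_{12g},A_{g21s})$.

The state space $\mathcal X$ consists of the positive $u\in H^2$ with given means $\bar u_i$. Steady states are the elements of $\mathcal X$ with constant $p$. The principal symbol of (4) is $|\mathbf k|^4MS$, whose eigenvalues are positive, so quasilinear parabolic theory [13] supplies the following facts:

- Each initial state has a unique solution on a maximal interval $[0,T)$. It is smooth for $t>0$, and up to $t=0$ for smooth data.
- The sets $\{T>t\}$ are open, and on them $u(t)$ depends smoothly on the data.
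- On $H^2$-bounded sets of data with thicknesses bounded below, the existence time and the smoothing estimates are uniform.

We say that a solution *ruptures* if the infimum of $u_i$ over all layers, positions and times $t<T$ is zero. It then passes below any molecular cutoff in finite time. The Lemma below shows that $T<\infty$ implies rupture. A property is *generic* if it holds outside a meagre subset of $\mathcal X$, that is, outside a countable union of nowhere dense sets. The initial energy is $F_0$, and $c,C$ denote positive constants.

*Pathways of dewetting:* For $\mathcal E\neq\emptyset$ define

$$L_*^2=\frac{2\pi^2}{3}\,\frac{\sigma_*}{\sum_-|c_{ij}|\,\bar h_{ij}^{-4}},\qquad\sigma_*=\sum_{i:\,s_i\ne s_0}\sigma_i .\tag{5}$$

**Theorem 1** (one or two dimensions).

(a) If $\mathcal E=\emptyset$, the flat film is the only steady state and is linearly stable. In one dimension every solution converges to it without rupturing.

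(b) If $\mathcal E\ne\emptyset$ and $L>L_*$, every steady state is linearly unstable and generic initial states rupture.

So no choice of thicknesses, tensions or viscosities stabilises an extended stack with non-monotone indices, either as a flat film or as a steady pattern.

**Theorem 2** (one dimension). Let $\mathcal E\ne\emptyset$ and $L>L_*$. Then $T<\infty$ on an open dense set of initial states if either

(i) there is exactly one extremal layer, or

(ii) $N=2$, both layers are extremal, and

$$|A_{g21s}|^{1/3}<A_{21s}^{1/3}+A_{12g}^{1/3}.\tag{6}$$

For every other stack, a generic solution has $T<\infty$ or has $\inf_{x,t}(u_k+u_l)=0$ for two distinct extremal layers $k,l$.

In case (i), let $k$ be the extremal layer, $a=|c_{k-1,k}|$, $\Gamma=\sum_-|c_{ij}|$, and

$$\nu=1+\Big[\big(\sigma_k^{-1}+\sigma_{k-1}^{-1}\big)\sum_{j\ge k}\sigma_j\Big]^{1/2}\ge2,\qquad\sigma_0^{-1}=0 .$$

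For any $L$, every initial state with $F_0\le-(\nu+2)^2\Gamma/\bar u_k^2$ satisfies

$$T\le\frac{6\mu_kL^2}{a}\sqrt{\frac{\Gamma}{|F_0|}}\le\frac{3\mu_kL^2\bar u_k}{2a}.\tag{7}$$

Such states exist, since thinning layer $k$ over half the cell sends $F$ to $-\infty$ at bounded $K$. The last bound contains no viscosity or thickness of any other layer. For an extremal upper layer it equals $6\pi^2(L/\lambda_{\rm up})^2\tau_{\rm up}$ in the scales of Ref. [6].

**Theorem 3** (one dimension).

(a) In every rupturing solution, the thickness of some extremal layer has infimum zero.

(b) Fix the materials, an extremal layer $k$ and the ratio $L/L_*>1$, and put $m=\min_{i\ne k}\bar u_i$. There is a constant $C$ such that, if $m/\bar u_k$ is large enough, the following holds for generic initial states near the flat film. Layer $k$ thins locally to $C\bar u_k^2/m$, and until then every other layer keeps at least half its mean thickness everywhere.

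The switch between pathways found in Ref. [6] therefore requires two extremal layers. With only one, that layer must fail whatever the thicknesses, tensions and viscosities. The five systems of Ref. [6] are classified as follows (one dimension, with $L>L_*$ where $\mathcal E\ne\emptyset$).

| Stack | $n_0,n_1,n_2$ | Extremal layers | Generic evolution |
|---|---|---|---|
| Si/PS/PDMS/air | 4.11, 1.59, 1.43 | none | relaxes to the flat film |
| SiO/PMMA/PS/air | 1.48, 1.49, 1.59 | PS | PS ruptures in finite time |
| SiO/PS/PDMS/air | 1.48, 1.59, 1.43 | PS | PS ruptures in finite time |
| Si/PDMS/PS/air | 4.11, 1.43, 1.59 | both | ruptures in finite time |
| Si/PMMA/PS/air | 4.11, 1.49, 1.59 | both | ruptures, in finite time unless $\inf h_2=0$ |

In units of $10^{-20}$ J, the Hamaker formula of Ref. [6] gives $(A_{21s},A_{12g},A_{g21s})=(6.26,\,2.41,\,-23.5)$ for Si/PDMS/PS/air, so (6) reads $2.86<3.18$. For Si/PMMA/PS/air the two sides are $2.84$ and $2.70$, and (6) narrowly fails.

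*Linear stability of arbitrary steady states:* At a steady state the linearised equation is $\partial_tv=-\mathcal M\mathcal Hv$ for $v$ of zero mean. Here $\mathcal M=-\nabla\cdot M\nabla$ and $\mathcal H=-S\Delta+W''$. The operator $-\mathcal M\mathcal H$ has compact resolvent and is self-adjoint for the scalar product $\langle v\cdot\mathcal M^{-1}v\rangle$. It therefore has a positive eigenvalue exactly when the second variation

$$\langle v\cdot\mathcal Hv\rangle=\sum_i\sigma_i\langle|\nabla\delta h_i|^2\rangle+6\sum_{i<j}c_{ij}\left\langle\frac{(\delta h_j-\delta h_i)^2}{h_{ij}^4}\right\rangle\tag{8}$$

takes a negative value, where $\delta h_i=v_1+\dots+v_i$.

If $\mathcal E=\emptyset$, all $c_{ij}$ are positive and $F$ is strictly convex. The flat film is then its only critical point, and it is linearly stable.

Otherwise we displace all interfaces of one sign together:

$$\delta h_i=\chi_i\cos(2\pi x_1/L+\theta),\qquad\chi_i=\begin{cases}1,&s_i\ne s_0,\\0,&s_i=s_0.\end{cases}$$

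By (2), this changes the distance of every attractive pair and of no repulsive pair. Adding (8) for $\theta=0$ and $\theta=\pi/2$ and using Jensen's inequality gives

$$\frac{4\pi^2\sigma_*}{L^2}-6\sum\nolimits_-|c_{ij}|\langle h_{ij}^{-4}\rangle\le\frac{4\pi^2\sigma_*}{L^2}-6\sum\nolimits_-|c_{ij}|\,\bar h_{ij}^{-4}.$$

The right side is negative for $L>L_*$, so one of the two displacements lowers the energy, whatever the profile of the steady state. The argument is in the spirit of the Earnshaw theorem for Casimir forces between rigid bodies [14].

*Films that stay intact:* Next we show that convergence to a steady state is the only alternative to rupture.

**Lemma.** (a) If all $u_i\ge b>0$ on $[0,T)$, then $T=\infty$.

(b) Suppose that $T=\infty$ and that along some sequence $t_n\to\infty$ the thicknesses are bounded below and $D\to0$. Then $u(t)$ converges in $\mathcal X$ to a steady state.

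A solution that does not rupture has $F$ bounded below, so such a sequence exists and the solution converges.

*Proof of (a).* It suffices to treat two dimensions, in dimensionless variables. For $u_i\ge b$ the function $W$ and its derivatives are bounded. Hence $K$ and $\int_0^TD\,dt$ are bounded. Put

$$G=1+D,\qquad y=3+\langle p\cdot S^{-1}p\rangle,\qquad R=1+\max|u| .$$

Since $\langle p\rangle=\langle W'\rangle$ is bounded, (3) gives $\|p\|_{H^1}^2\le CG$. Also $\|u\|_{H^2}^2\le Cy$. Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|\,\|f\|_{H^1}$ and the Brezis–Gallouët inequality [15] then give

$$\|\nabla u\|_{L^4}^2\le Cy^{1/2},\qquad R^2\le C\ln y .$$

We have

$$\tfrac12\dot y=-\langle\Delta p\cdot\partial_tu\rangle+\langle W''S^{-1}p\cdot\partial_tu\rangle .\tag{9}$$

After an integration by parts, and because $|M|\le CR^3$, the second term is at most

$$CR^{3/2}G^{1/2}\left(\|\nabla p\|+\|\nabla u\|_{L^4}\|p\|_{L^4}\right)\le CR^2Gy .$$

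For the first term, differentiate (3) with respect to $u_k$. The quantities $|g_k|$, $u_i^{1/2}|\tau_i|$ and $u_i^{1/2}|\tau_{i-1}|$ are all bounded by $C(g\cdot Mg)^{1/2}$. Therefore

$$|g\cdot(\partial M/\partial u_k)g|\le CR^{1/2}\,g\cdot Mg .$$

Let $M=B^{\mathsf T}B$ be the Cholesky factorisation and put $Y_\alpha=(\partial_\alpha B)B^{-1}$ for $\alpha=1,2$. This matrix is triangular and satisfies $Y_\alpha+Y_\alpha^{\mathsf T}=B^{-\mathsf T}(\partial_\alpha M)B^{-1}$. Hence $|Y_\alpha|\le CR^{1/2}|\nabla u|$. Define

$$f_\alpha=B\,\partial_\alpha p,\qquad\zeta=\|B\Delta p\|,\qquad\varepsilon=R^{1/2}\big\||\nabla u|\,|f|\big\| .$$

Then $\|f\|^2=D$, and the first term of (9) is at most $-\zeta^2+C\zeta\varepsilon$. Moreover,

$$\operatorname{div}f=B\Delta p+Y_1f_1+Y_2f_2,\qquad\operatorname{curl}f=Y_1f_2-Y_2f_1,$$

so $\|\nabla f\|\le\zeta+C\varepsilon$. With $\Theta=R(Gy)^{1/2}$, Ladyzhenskaya's inequality yields

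$$\varepsilon^2\le R\,\|\nabla u\|_{L^4}^2\|f\|_{L^4}^2\le C\Theta(\Theta+\zeta+\varepsilon).$$

By Young's inequality, $-\zeta^2+C\zeta\varepsilon\le C\Theta^2$. Altogether $\dot y\le CGy\ln y$. If $T$ were finite, $G$ would be integrable and $u$ would stay bounded in $H^2$ as $t\to T$. The solution would then extend beyond $T$, a contradiction.

*Proof of (b).* At the times $t_n$, both $K$ and $\|p\|_{H^1}$ are bounded, so $u(t_n)$ is bounded in $H^3$. A subsequence converges in $H^2$ to a steady state $u^*$, and $F$ decreases to $F^*=F(u^*)$.

The map $u\mapsto p-\langle p\rangle$ is analytic from $\mathcal X$ to the $L^2$ functions of zero mean, and its derivative is Fredholm of index zero. The Łojasiewicz–Simon inequality [16] therefore holds near $u^*$: for some $\vartheta\in(0,\frac12]$,

$$|F-F^*|^{1-\vartheta}\le C\|p-\langle p\rangle\|\le CD^{1/2}.$$

While the solution is near $u^*$, it follows that

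$$\|\partial_tu\|_{H^{-1}}\le CD^{1/2}\le-C\frac{d}{dt}(F-F^*)^\vartheta .$$

For large $n$ the solution stays near $u^*$ on $[t_n,t_n+1]$. After that it is bounded in $H^3$ as long as it remains near $u^*$. Its path length in $H^{-1}$ is at most $C(F(t_n)-F^*)^\vartheta$, which tends to zero. Interpolation between $H^{-1}$ and $H^3$ shows that it never leaves the neighbourhood and converges to $u^*$. ∎

*Generic rupture:* We complete Theorem 1(b) by showing that only a meagre set of initial states converges to unstable steady states. We follow the classical scheme of invariant cones and backward uniqueness [17].

Let $\Psi$ be the time-one map and $u^*$ a steady state. Its derivative at $u^*$ is $\Lambda=e^{-\mathcal M\mathcal H}$. Split $v=v_++v_0$, where $v_+$ is the spectral projection onto the growing modes, of which there is at least one. For small $\eta>0$ we can choose an equivalent norm $|v|=\max(|v_+|,|v_0|)$ with

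$$|\Lambda v_+|\ge(1+4\eta)|v_+|,\qquad|\Lambda v_0|\le(1+\eta)|v_0| .$$

Take a closed ball $U$ about $u^*$ on which $\Psi$ is defined and its derivative is within $\eta$ of $\Lambda$. Suppose two $\Psi$-orbits remain in $U$ and their difference satisfies $|v_+|>|v_0|$. One step preserves this inequality and multiplies $|v_+|$ by at least $1+3\eta$. This cannot go on inside $U$. Hence the difference of any two such orbits lies in the closed cone $|v_+|\le|v_0|$.

Let $\mathcal C(U,n)$ be the set of initial states whose solution is global and lies in $U$ at all integer times $\ge n$. It is relatively closed in the open set $\{T>n\}$. If it were dense in some open set, it would therefore contain a neighbourhood of a smooth initial state. The derivative of $\Psi^n$ at that state would have its range in the cone, so this range would not be dense.

The range is dense, however. Suppose a functional annihilates it. Solve the adjoint linearised equation backwards from $t=n$, starting from this functional. The solution $w$ is smooth for $t<n$ and vanishes at $t=0$. In the reversed time $s=n-t$ it obeys

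$$\partial_sw+(-S\Delta)\mathcal Mw=r,\qquad r_k=-(W''\mathcal Mw)_k-\nabla p\cdot\frac{\partial M}{\partial u_k}\nabla w,$$

with the mean of $r$ removed. The coefficients are smooth, so $\|r\|_{H^{-1}}\le C\|w\|_{H^1}$.

Equip $H^{-1}$ with the scalar product $\langle w\cdot(-S\Delta)^{-1}w\rangle$. The principal operator then has the form $\langle\nabla w\cdot M\nabla w\rangle$, which is symmetric, coercive on $H^1$ and smooth in time. Under these conditions the backward uniqueness theorem [18] states that a solution vanishing at the final time vanishes identically. So the functional is zero, and $\mathcal C(U,n)$ is nowhere dense.

Since $\mathcal X$ is separable, the interiors of countably many balls $U$ cover all steady states. By the Lemma, every initial state that does not rupture belongs to one of the countably many sets $\mathcal C(U,n)$. This proves Theorem 1(b).

*The place of rupture:* From now on the problem is one-dimensional. Every attractive pair encloses an extremal layer, and the two interfaces of a non-extremal layer repel. Hence

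$$K+c\sum_{i\notin\mathcal E}\langle u_i^{-2}\rangle\le F+C\sum_{k\in\mathcal E}\langle u_k^{-2}\rangle .\tag{10}$$

Bounds on $K$ and $\langle u_i^{-2}\rangle$ keep $u_i$ away from zero. Indeed, $u_i\le\min u_i+C|x-x_{\min}|^{1/2}$, so $\langle u_i^{-2}\rangle$ diverges as $\min u_i\to0$. If the extremal layers are bounded below, (10) therefore bounds all layers below. This proves Theorem 3(a). With $\mathcal E=\emptyset$ and the Lemma, it also completes Theorem 1(a).

For Theorem 3(b), the pair $(k-1,k)$ in (5) gives $L\le C\bar u_k^2$. For large $m/\bar u_k$,

$$W(\bar u)\le-|c_{k-1,k}|/\bar u_k^2+C/m^2<0,$$

so $F_0<0$ near the flat film. As long as all extremal layers are at least $b$ thick, (10) gives $K\le C/b^2$. Consequently

$$\max_x|u_i-\bar u_i|\le CLK^{1/2}\le C_1\bar u_k^2/b,$$

where $C_1$ depends only on the materials and on $L/L_*$.

Choose $b=2C_1\bar u_k^2/m$. For large $m/\bar u_k$ we have $b<\bar u_k/2$ and $b<m/2$, so near the flat film all layers are initially thicker than $b$. By Theorems 1(b) and 3(a), for generic data there is a first time at which an extremal layer reaches $b$. Until then $u_i\ge\bar u_i-m/2\ge\bar u_i/2>b$ for all $i\ne k$. The layer that reaches $b$ is therefore layer $k$. ∎

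*The time of rupture:* As in the one-layer problem [5], we use the energy to force a singularity. For a stack we must also find a way of thinning the layers against which the repulsive pairs cannot prevail. Suppose that along a solution

$$\xi\cdot W'(u)\ge\kappa\sum_{k\in\mathcal E}u_k^{-3}-\kappa',\tag{11}$$

with constants $\kappa>0$ and $\kappa'\ge0$, and a constant vector $\xi$ that is positive on $\mathcal E$ and zero elsewhere. We claim that this solution has $T<\infty$ or does not rupture.

Put $Z=\sum_{k\in\mathcal E}\langle u_k^{-3}\rangle$ and $\varphi_k=\xi_k(1-u_k/\bar u_k)$. Then

$$\langle p\cdot\varphi\rangle=\langle\xi\cdot W'\rangle-\sum_{k\in\mathcal E}\frac{\xi_k}{\bar u_k}\left\langle(S\partial_xu)_k\,\partial_xu_k+u_k\frac{\partial W}{\partial u_k}\right\rangle.\tag{12}$$

Only pairs with $h_{ij}\ge u_k$ contribute to $\partial W/\partial u_k$, so $|u_k\,\partial W/\partial u_k|\le Cu_k^{-2}$. By (10) and Hölder's inequality,

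$$K\le F_0+CZ^{2/3},\qquad-F\le CZ^{2/3}.$$

Hence $\langle p\cdot\varphi\rangle\ge\kappa Z-C(1+Z^{2/3})$.

On the other hand, $\varphi_k$ has zero mean and $\varphi_k\le\xi_k$. It therefore has a periodic primitive bounded in modulus by $\xi_kL/2$. Integration by parts, the Cauchy–Schwarz inequality and (3) give

$$\langle p\cdot\varphi\rangle^2\le3L^2D\sum_{k\in\mathcal E}\mu_k\xi_k^2\langle u_k^{-3}\rangle .\tag{13}$$

It follows that $D\ge cZ$ whenever $Z$ exceeds some constant $Z_0$.

Now let $T=\infty$. If $F$ ever became sufficiently negative, we would have $d|F|/dt\ge c|F|^{3/2}$ from then on, and $|F|$ would diverge in finite time. So $F$ is bounded below, and $D(t_n)\to0$ along some sequence $t_n\to\infty$. For large $n$ we then have $Z(t_n)\le Z_0$. By (10), $K$ and all $\langle u_i^{-2}\rangle$ are bounded at these times, so all thicknesses are bounded below at these times. By part (b) of the Lemma, the solution converges to a positive steady state. This proves the claim.

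It remains to verify (11). First take $\xi_k=1$ on $\mathcal E$, and let $m_{ij}$ be the number of extremal layers between interfaces $i$ and $j$. By (2),

$$\xi\cdot W'=2\sum_{i<j}(-1)^{m_{ij}+1}\,m_{ij}\,\frac{|c_{ij}|}{h_{ij}^3}.$$

Terms with $m_{ij}=0$ vanish. Those with $m_{ij}=1$ are positive and include $2|c_{k-1,k}|u_k^{-3}$ for every $k\in\mathcal E$. Terms with $m_{ij}\ge2$ are absent in case (i). In general they are bounded, provided $u_k+u_l$ is bounded below for all distinct $k,l\in\mathcal E$. Together with Theorem 1(b), this proves the alternative stated in Theorem 2 for general stacks.

In case (ii), $W=-\alpha u_1^{-2}-\beta u_2^{-2}+\gamma h_2^{-2}$ with $\alpha,\beta,\gamma>0$. Take $\xi=(\alpha^{1/3},\beta^{1/3})$. Hölder's inequality gives $(\xi_1+\xi_2)^4h_2^{-3}\le\xi_1^4u_1^{-3}+\xi_2^4u_2^{-3}$, and so

$$\xi\cdot W'\ge2\left[1-\frac{\gamma}{(\xi_1+\xi_2)^3}\right]\left(\frac{\xi_1^4}{u_1^3}+\frac{\xi_2^4}{u_2^3}\right).$$

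The square bracket is positive exactly when (6) holds.

In cases (i) and (ii), then, (11) holds for all $u$, and $\{T=\infty\}$ is meagre by Theorem 1(b). This set is also the intersection of the open sets $\{T>n\}$. By Baire's theorem it cannot be dense in any open set. Its complement therefore contains an open dense set.

To obtain (7), take $\xi_k=1$ and put

$$V=\sum\nolimits_-|c_{ij}|\langle h_{ij}^{-2}\rangle,\qquad P=\langle\partial W/\partial u_k\rangle=2\sum\nolimits_-|c_{ij}|\langle h_{ij}^{-3}\rangle .$$

For $F\le0$ we have $K\le V$ and $|F|\le V$. Hölder's inequality gives $P\ge2V^{3/2}\Gamma^{-1/2}$.

Set $X_j=\sigma_j^{1/2}\partial_xh_j$. The product $(S\partial_xu)_k\,\partial_xu_k$ has the form $(e\cdot X)(e'\cdot X)$ with $e\cdot e'=1$ and $|e||e'|=\nu-1$. It is therefore at most $\nu|X|^2/2$, and its mean is at most $\nu K$. Equation (12) now gives

$$\langle p\cdot\varphi\rangle\ge P-(\nu+2)V/\bar u_k\ge P/2,$$

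where the last step uses $V\ge|F_0|\ge(\nu+2)^2\Gamma/\bar u_k^2$. Since $\langle u_k^{-3}\rangle\le P/(2a)$, (13) yields

$$\frac{d|F|}{dt}=D\ge\frac{aP}{6\mu_kL^2}\ge\frac{a\,|F|^{3/2}}{3\mu_kL^2\,\Gamma^{1/2}} .$$

Integration gives the first bound in (7), and $\nu\ge2$ gives the second. ∎

To conclude, the local extrema of the refractive index decide whether an extended liquid stack dewets. They rule out every stable steady pattern, and in one dimension they identify the layers that can drive rupture. The thickness ratios then select among these layers. This proves the two pathways simulated in Ref. [6], for strongly unequal layers and down to the thickness given in Theorem 3(b), and extends them to any number of layers.

Three questions remain open. We have not excluded that the thickness reaches zero only as $t\to\infty$ in two dimensions. Nor have we excluded this in one dimension when two extremal layers collapse together outside case (ii), as they might for Si/PMMA/PS/air. Finally, Theorem 3(b) does not follow the thick layers up to the singular time itself.
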